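\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\re}{\operatorname{Re}}

\title[LCK manifolds with almost constant curvature]
{Locally Conformal K\"ahler Manifolds with Almost Constant Chern Holomorphic Sectional Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Wan proved that a compact locally conformal K\"ahler (LCK) metric
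of constant Chern holomorphic sectional curvature is K\"ahler. For a nonzero
constant $c$ we replace constancy by pinching and compactness by
completeness. If the Chern holomorphic sectional curvature of a complete LCK
manifold $M^n$ differs from $c$ by at most $\varepsilon|c|$, where
$\varepsilon\le\varepsilon_n$, then its Lee form has norm at most
$C_n\varepsilon\sqrt{|c|}$. If $c>0$, then $M$ is biholomorphic to $\CP^n$.
If $c<0$ and $M$ is compact, then $K_M$ is ample. In both cases the metric is
globally conformally K\"ahler. The constants depend only on the dimension, and
the linear rate in $\varepsilon$ is optimal. Pinching cannot be weakened to
positivity: we construct LCK metrics of positive Chern holomorphic sectional
curvature on Hopf manifolds.
\end{abstract}

\maketitle

\section{Introduction}

The holomorphic sectional curvature of a K\"ahler metric determines its
curvature tensor. If the former is nearly constant, the latter is therefore
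close to that of a complex space form. For a Hermitian metric $h$, the Chern
holomorphic sectional curvature $H^C_h$ sees only one component of the
curvature. A bound for $H^C_h$ gives no algebraic control of the other
components, or of the torsion.

Much is now known when $H^C_h$ is exactly a constant $c$ and the manifold is
compact. The constant holomorphic sectional curvature conjecture predicted
that $h$ is K\"ahler if $c\ne0$ and Chern flat if $c=0$. Surfaces were
treated in \cite{BG,ADM}. Following work of Qin and Tian \cite{QT}, Wang and
Zheng \cite{WZ} proved the case $c\neq0$ in all dimensions. The case $c=0$
holds in dimension three \cite{CZ3} and fails in dimensions at least seven
\cite{QT}.

Recall that $h$ is locally conformal K\"ahler, or LCK, if
$d\omega_h=\theta\wedge\omega_h$ with $d\theta=0$. The metric is K\"ahler
when the Lee form $\theta$ vanishes, and globally conformally K\"ahler when
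$\theta$ is exact. Huang and Wan \cite{HW} proved that a compact LCK metric
with $H^C_h\equiv c$ is K\"ahler, extending the case $c\le0$ due to Chen,
Chen and Nie \cite{CCN}. Their theorem has been carried over to other
canonical connections and to pointwise constant curvature \cite{CZ,CL}. The
proof in \cite{HW} uses the exact vanishing of a Bochner tensor and the
classification theorems for Bochner-flat metrics.

We show that for $c\neq0$ this rigidity is stable under uniformly small
perturbations of $H^C_h$.

\begin{theorem}\label{thm:main}
For each $n\ge2$ there are constants $\varepsilon_n>0$ and $C_n$ with the
following property. Let $(M^n,h)$ be a connected complete LCK manifold with
Lee form $\theta$. Suppose that
\begin{equation}\label{eq:pinch}
|H^C_h-c|\le\varepsilon|c|
\end{equation}
at all points and in all directions, where $c\ne0$ and
$0\le\varepsilon\le\varepsilon_n$ are constants. Then:
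\begin{enumerate}
\item[(i)] $|\theta|_h\le C_n\,\varepsilon\sqrt{|c|}$ on $M$.
\item[(ii)] If $c>0$, then $M$ is biholomorphic to $\CP^n$, and $h=e^fg$ with
$g$ K\"ahler and $|f|\le C_n\varepsilon$.
\item[(iii)] If $c<0$ and $M$ is compact, then $K_M$ is ample and $h$ is
globally conformally K\"ahler.
\end{enumerate}
\end{theorem}

Nothing is assumed about the torsion, the rest of the curvature, the
derivatives of $H^C_h$, the diameter or the injectivity radius. For
$\varepsilon=0$, part (i) is the case $c\ne0$ of \cite[Theorem~1.1]{HW}, with
completeness in place of compactness. Part (ii) is a complex sphere theorem
for LCK metrics. For $n=2$, part (iii) also follows from the ampleness of the
canonical bundle of hyperbolic surfaces, proved in \cite{QT}.

The next result marks the limits of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:examples}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] There are conformally K\"ahler metrics $h_t$ on $\CP^n$, $t>0$,
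with $2t^2\le H^C_{h_t}\le2t^2+2t$, for which $\max|\theta|_{h_t}$ is a
positive number independent of $t$.
\item[(b)] There is an $n$-dimensional Hopf manifold carrying an LCK metric
with $H^C_h>0$.
\end{enumerate}
\end{theorem}

In (a) we may take $c=2t^2$ and $\varepsilon=1/t$, so the rate in
Theorem~\ref{thm:main}(i) is optimal. Letting $t\to0$ shows that no estimate
$|\theta|_h^2\le C_n\sup|H^C_h|$ holds, so there is no such stability at
$c=0$. By (b), positivity alone does not make an LCK metric globally
conformally K\"ahler. Our constants come from a compactness argument, and we
do not determine the best $\varepsilon_n$. The product
$\CP^1\times\CP^{n-1}$ shows that $\varepsilon_n<1/3$.

The proof starts from the curvature identity of \cite{HW}. Write $h=ug$
locally, with $g$ K\"ahler. Under \eqref{eq:pinch} the identity acquires an
error $E$ of size $\varepsilon|c|u$. The Bianchi identity expresses
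$c\,\nabla_i\nabla_pu$ as a linear combination of second derivatives of $E$,
with no other terms. The weak form of this equation can be divided by $c$.
It therefore survives a blow-up, although $c$ tends to zero after rescaling,
and it excludes the non-K\"ahler limits with $H^C\equiv0$. The blow-up follows
the pattern of Anderson's harmonic radius estimate \cite{An}. To allow
collapse we use immersed charts, as in \cite{PWY}. Once the metric is known
to be locally close to a space form, the linearized identities give (i), and
a gluing of potentials gives (ii) and (iii).

Section~2 fixes notation. Section~3 derives the identities, and Section~4
studies charts and their limits. Section~5 contains the a priori estimates.
Theorems~\ref{thm:main} and~\ref{thm:examples} are proved in Sections~6
and~7.

\section{Preliminaries}

Manifolds are connected and have complex dimension $n\ge2$. Repeated indices
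are summed, and $C$ denotes a constant depending only on $n$. The real vector
$X+\bar X$ has squared length $h_{i\bar j}X^i\bar X^j$. We write $\delta$ for
the Euclidean metric, and $B_r\subset\C^n$ for the ball of radius $r$ about
$0$.

\subsection{Chern holomorphic sectional curvature}

We put $\omega_h=\sqrt{-1}\,h_{i\bar j}dz^i\wedge d\bar z^j$ and
\begin{equation}\label{eq:R}
R^h_{i\bar jk\bar\ell}=-\partial_i\partial_{\bar j}h_{k\bar\ell}
+h^{p\bar q}\partial_ih_{k\bar q}\,\partial_{\bar j}h_{p\bar\ell},
\qquad
H^C_h(X)=\frac{R^h_{X\bar XX\bar X}}{|X|_h^4}.
\end{equation}
The Chern--Ricci form is $\rho_h=-\ddb\log\det h$. Let $\Sym$ denote
symmetrization in $(i,k)$ and in $(\bar j,\bar\ell)$. Following \cite{HW}, set
\begin{align*}
(G_g)_{i\bar jk\bar\ell}&=g_{i\bar j}g_{k\bar\ell}+g_{i\bar\ell}g_{k\bar j},\\
L_g(S)_{i\bar jk\bar\ell}&=S_{i\bar j}g_{k\bar\ell}+S_{k\bar j}g_{i\bar\ell}
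+S_{i\bar\ell}g_{k\bar j}+S_{k\bar\ell}g_{i\bar j},
\end{align*}
so that $L_g(g)=2G_g$. By polarization, at each point
\begin{equation}\label{eq:polar}
\bigl|\Sym R^h-\tfrac c2G_h\bigr|_h\le C\max_X|H^C_h(X)-c|.
\end{equation}

\subsection{LCK metrics}

On a simply connected open set an LCK metric has the form
\[
h=ug,\qquad u=e^f,\qquad df=\theta,\qquad g\text{ K\"ahler}.
\]
In coordinates, $\theta$ is linear in the first derivatives of $h$, with
coefficients depending smoothly on $h$. Replacing $h$ by $\lambda h$ divides
both $H^C_h$ and $|\theta|^2_h$ by $\lambda$.

In Sections 3--5, $\nabla$ is the Levi-Civita connection of $g$, subscripts on
functions are covariant derivatives, and $\Delta v=g^{i\bar j}v_{i\bar j}$.
In a unitary frame, every function $v$ satisfies
\begin{equation}\label{eq:commute}
\nabla_{\bar j}v_{ip}=\nabla_pv_{i\bar j}+R^g_{p\bar ji\bar\ell}\,v_\ell .
\end{equation}

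We use two global results. By Vaisman's theorem \cite{Va}, an LCK metric on a
compact manifold admitting a K\"ahler metric is globally conformally
K\"ahler. By the theorem of Cho, Miyaoka and Shepherd-Barron \cite{CMSB}, a
Fano $n$-fold on which every rational curve has anticanonical degree at least
$n+1$ is biholomorphic to $\CP^n$.

\section{The curvature identity with an error term}

\subsection{Consequences of the Bianchi identity}

Let $h=ug$ be as above, let $c\in\R$, and put
\[
A_{i\bar j}=f_{i\bar j},\qquad S=A+cu\,g,\qquad
E=u^{-1}\bigl(\Sym R^h-\tfrac c2G_h\bigr).
\]
The conformal change formula is
\begin{equation}\label{eq:conformal}
R^h_{i\bar jk\bar\ell}=u\bigl(R^g_{i\bar jk\bar\ell}-f_{i\bar j}g_{k\bar\ell}\bigr).
\end{equation}
Symmetrizing it and using \eqref{eq:polar}, we obtain
\begin{equation}\label{eq:identity}
R^g=\tfrac14L_g(S)+E,\qquad |E|_g\le Cu\max_X|H^C_h(X)-c|.
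\end{equation}
For $E=0$ this is \cite[Proposition~3.2]{HW}.

\begin{proposition}\label{prop:bianchi}
There are $\nabla$-parallel linear bundle maps $\Lambda_1,\Lambda_2$, with
norms depending only on $n$, such that
\begin{align}
\nabla_mA_{i\bar j}+2c(u_mg_{i\bar j}+u_ig_{m\bar j})
&=\Lambda_1(\nabla E)_{mi\bar j},\label{eq:first}\\
c\,u_{ip}&=\Lambda_2(\nabla^2E)_{ip}.\label{eq:second}
\end{align}
\end{proposition}

\begin{proof}
Denote the left side of \eqref{eq:first} by $Y_{mi\bar j}$. It is symmetric
in $m,i$, because $g$ is K\"ahler and $\ddb f$ is closed. Also
\[
\nabla_mS_{i\bar j}=Y_{mi\bar j}-c(u_mg_{i\bar j}+2u_ig_{m\bar j}).
\]
For a vector $Z$, put $\zeta_i=g_{i\bar j}\bar Z^j$ and
$y_{mi}=Y_{mi\bar j}\bar Z^j$. Differentiating \eqref{eq:identity} gives
\[
2\nabla_m(R^g-E)_{i\bar Zk\bar Z}
=y_{mi}\zeta_k+y_{mk}\zeta_i
-2c(u_m\zeta_i\zeta_k+u_i\zeta_m\zeta_k+u_k\zeta_m\zeta_i).
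\]
By the second Bianchi identity, $\nabla_mR^g_{i\bar Zk\bar Z}$ is symmetric in
$m,i$. Hence
\begin{equation}\label{eq:skew}
y_{mk}\zeta_i-y_{ik}\zeta_m
=2\bigl(\nabla_iE_{m\bar Zk\bar Z}-\nabla_mE_{i\bar Zk\bar Z}\bigr).
\end{equation}

The left side, as a quadratic form in $\bar Z$, is an injective linear
function of the symmetric tensor $Y$. Indeed, suppose it vanishes. Then
$Y(X,\cdot,\bar Z)=0$ whenever $X\perp Z$, so
$Y_{mk\bar j}=g_{m\bar j}\alpha_k$ for a covector $\alpha$. Symmetry in $m,k$
forces $\alpha=0$, since $n\ge2$. This injective map is $U(n)$-equivariant,
so it has an equivariant left inverse, which defines a parallel bundle map.
Applying it to \eqref{eq:skew} proves \eqref{eq:first}.

Covariant derivatives of type $(1,0)$ commute on a K\"ahler manifold, so
\[
\nabla_pY_{mi\bar j}-\nabla_mY_{pi\bar j}
=2c(u_{ip}g_{m\bar j}-u_{im}g_{p\bar j}).
\]
The contraction of the right side with $g^{m\bar j}$ is $2(n-1)c\,u_{ip}$.
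This proves \eqref{eq:second}.
\end{proof}

For $E=0$, equation \eqref{eq:second} is an integrability condition of the
same kind as \cite[Lemma~4.6]{WZ}. What we need is the form of its right
side. Assume \eqref{eq:pinch} with $c\neq0$. Pair \eqref{eq:second} with a
smooth compactly supported tensor $\xi^{ip}$, integrate by parts, and divide
by $|c|$. This gives
\begin{equation}\label{eq:weak}
\Bigl|\int u_i\,\nabla_p\xi^{ip}\,dV_g\Bigr|
\le C\varepsilon\int u\,|\nabla^2\xi|_g\,dV_g ,
\end{equation}
in which $c$ does not appear.

\subsection{The exact equations}

\begin{lemma}\label{lem:exact}
Let $h=ug$ be a smooth metric on a ball, with $g$ K\"ahler. Suppose that
$H^C_h\equiv c$ and $u_{ip}=0$. If $c\ne0$, then $\theta=0$. If $c=0$, then
\begin{equation}\label{eq:riccati}
d\Bigl(\frac1{|\theta|_h}\Bigr)=\frac{\theta}{|\theta|_h}
\qquad\text{on }\{\theta\ne0\}.
\end{equation}
\end{lemma}

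\begin{proof}
We have $E=0$ and $f_{ip}=-f_if_p$. Apply $\nabla_{\bar j}$ to the latter
equation, and use \eqref{eq:commute}, \eqref{eq:identity} and
\eqref{eq:first}:
\[
-A_{i\bar j}f_p-A_{p\bar j}f_i
=-2cu(f_pg_{i\bar j}+f_ig_{p\bar j})+\tfrac14L_g(S)_{p\bar ji\bar\ell}f_\ell .
\]
Contract with $X^iX^p$, regard $S$ as an endomorphism, and substitute
$A=S-cu\,g$. The result is
\[
\partial f(X)\,(5S-12cu)X+\partial f(SX)\,X=0 .
\]
Consider a point where $\partial f\ne0$. Every $X$ outside the hyperplane
$\ker\partial f$ is an eigenvector of $S$, so $S$ is scalar. The equation
then gives $S=2cu\,g$. Thus $\ddb f=cu\,\omega_g$ on the open set
$\{\theta\neq0\}$.

Taking $d$ gives $c\,du\wedge\omega_g=0$ on this set. It is therefore empty
if $c\ne0$. If $c=0$, then $A=0$ on it, and
$\nabla_k|\partial f|_g^2=f_{ik}f_{\bar i}=-f_k|\partial f|^2_g$. Since
$|\theta|_h^2$ is a constant multiple of $e^{-f}|\partial f|_g^2$, we get
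$d\log|\theta|_h=-\theta$. This is \eqref{eq:riccati}.
\end{proof}

\section{Immersed charts and their limits}

\subsection{Interior regularity}

Fix $q=4n$. On balls in $\C^n$, the space $W^{2,q}$ embeds compactly in
$C^1$. We write $D$ for ordinary derivatives.

\begin{lemma}\label{lem:elliptic}
There is $\eta=\eta(n)\in(0,1/100)$ with the following property. If $h$ is a
smooth Hermitian metric on $B_r$ with $|H^C_h|\le2$ and
\begin{equation}\label{eq:close}
(1-\eta)\delta\le h\le(1+\eta)\delta,
\end{equation}
then $\|h\|_{W^{2,q}(B_s)}\le C(n,r,s)$ for every $s<r$.
\end{lemma}

\begin{proof}
Let $Ph=\Sym(\partial_i\partial_{\bar j}h_{k\bar\ell})$. By \eqref{eq:R},
\begin{equation}\label{eq:system}
Ph=\Sym\bigl(h^{p\bar q}\partial_ih_{k\bar q}\,\partial_{\bar j}h_{p\bar\ell}\bigr)
-\Sym R^h .
\end{equation}
Up to sign, the symbol of $P$ at a real covector $\zeta+\bar\zeta\neq0$ sends
a matrix $k$ to the polynomial $|\zeta(X)|^2k(X,\bar X)$. It is injective.
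The Mikhlin multiplier theorem therefore gives $\|D^2k\|_q\le C\|Pk\|_q$ for
compactly supported $k$.

Now let $k=h-\delta$. Choose a cutoff $\chi\ge0$ supported in $B_r$ and equal
to $1$ on $B_s$. Put $I=\|\chi^2D^2k\|_q$ and $N=\|\chi Dk\|_{2q}$, and let
$C_\chi$ denote constants that may also depend on $\chi$. By
\eqref{eq:polar} and \eqref{eq:system}, $|Pk|\le C(1+|Dk|^2)$. Applying the
preceding inequality to $\chi^2k$ gives
\[
I\le CN^2+C_\chi(1+N).
\]
On the other hand, integrate by parts in $\int\chi^{2q}|Dk|^{2q}$, and use
$|k|\le C\eta$ and H\"older's inequality:
\[
N^{2q}\le C\eta\bigl(N^{2q-2}I+N^{2q-1}\|D\chi\|_{2q}\bigr).
\]
Hence $N^2\le C\eta I+C_\chi$, and so $I\le C\eta I+C_\chi$. It suffices to
choose $\eta$ with $C\eta\le1/2$.
\end{proof}

A \emph{chart of radius $r$ at $x\in M$} is a holomorphic map
$\Phi:B_r\to M$ with $\Phi(0)=x$ such that $\Phi^*h$ satisfies
\eqref{eq:close}. It is a local biholomorphism but need not be injective. Let
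$r_h(x)$ be the supremum of the radii $r\le1$ of charts at $x$. By continuity
of $h$, the function $r_h$ has a positive lower bound on each compact set.

\begin{proposition}\label{prop:limit}
Let $h_\nu=e^{f_\nu}g_\nu$ be LCK metrics on $B_r$ satisfying
\eqref{eq:close}, with $g_\nu$ K\"ahler and $f_\nu(0)=0$. Suppose that
\[
|H^C_{h_\nu}-c_\nu|\le\varepsilon_\nu|c_\nu|,\qquad
0<|c_\nu|\le1,\qquad c_\nu\to c,\qquad\varepsilon_\nu\to0 .
\]
Then a subsequence of $(f_\nu,g_\nu)$ converges in $C^1_{\rm loc}$ to a
smooth pair $(f,g)$, and $h=e^fg$ satisfies the hypotheses of
Lemma~\ref{lem:exact}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:elliptic}, $h_\nu$ is bounded in $W^{2,q}_{\rm loc}$. So
$df_\nu=\theta_\nu$ is bounded in $W^{1,q}_{\rm loc}$, and $f_\nu,g_\nu$ are
bounded in $W^{2,q}_{\rm loc}$. A subsequence converges weakly in
$W^{2,q}_{\rm loc}$ and strongly in $C^1_{\rm loc}$. The limit $h$ solves
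\eqref{eq:system} with $\frac c2G_h$ in place of $\Sym R^h$.

If $h\in W^{m,q}_{\rm loc}$ with $m\ge2$, then $Ph\in W^{m-1,q}_{\rm loc}$.
Since $P^*P$ is elliptic, it follows that $h\in W^{m+1,q}_{\rm loc}$. Thus
$h$ is smooth, and so are $\theta$, $f$ and $g$. The metric $g$ is K\"ahler
and $H^C_h\equiv c$.

Finally, fix $\xi$ in \eqref{eq:weak}. The Christoffel symbols of $g_\nu$ are
bounded in $W^{1,q}_{\rm loc}$, so the right side tends to zero. The left
side passes to the limit by $C^1$ convergence. Hence $u_{ip}=0$, even when
$c=0$.
\end{proof}

\subsection{Enlarging almost Euclidean charts}

\begin{lemma}\label{lem:enlarge}
Let $(M_\nu,h_\nu,x_\nu)$ be pointed Hermitian $n$-manifolds, and let
$\eta_\nu\to0$. Suppose that for every $y\in B(x_\nu,10)$ there is a
holomorphic map $\Phi:B_{1/4}\to M_\nu$ with $\Phi(0)=y$ and
$|\Phi^*h_\nu-\delta|\le\eta_\nu$. Then, for infinitely many $\nu$, there is
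a chart of radius $2$ at $x_\nu$.
\end{lemma}

\begin{proof}
We pass to subsequences finitely many times. Call a compact convex set $K$,
with $0\in K\subset\bar B_5$, \emph{admissible} if on some convex
neighborhood $U$ of $K$ there are smooth immersions $F_\nu:U\to M_\nu$ such
that
\begin{gather*}
\operatorname{dist}(F_\nu(0),x_\nu)\to0,\qquad
F_\nu^*h_\nu\to\delta\ \text{uniformly},\\
J_\nu:=F_\nu^*J\to J_0\ \text{in }C^\infty .
\end{gather*}
Here the metrics are regarded as Riemannian, $J$ is the complex structure of
$M_\nu$, and $J_0$ is the standard one. The ball $\bar B_{1/8}$ is admissible.

\emph{Step 1: if $K$ is admissible and $p\in K$, then every compact convex
$K'\subset\bar B_5$ with $0\in K'\subset K\cup B(p,1/8)$ is admissible.}
Take $\Phi_\nu$ as in the hypothesis, centered at $F_\nu(p)$. On the convex
set $V=U\cap B(p,1/5)$, lift $F_\nu$ through $\Phi_\nu$ along the segments
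issuing from $p$. The lifts have length at most $1/5+o(1)$. We thus obtain
smooth maps $\Gamma_\nu:V\to B_{1/4}$ with
$\Phi_\nu\circ\Gamma_\nu=F_\nu$ and $\Gamma_\nu(p)=0$.

These maps are bounded and $J_\nu$-holomorphic. By interior elliptic
estimates they subconverge in $C^\infty_{\rm loc}(V)$, and the limit is a
holomorphic Euclidean isometry. After composing $\Phi_\nu$ with a unitary
map, the limit is $z\mapsto z-p$. Choose a cutoff $0\le\chi\le1$ supported in
$B(p,1/6)$ and equal to $1$ on $B(p,1/8)$. Define
\[
F_\nu'(z)=\Phi_\nu\bigl(\chi(z)(z-p)+(1-\chi(z))\Gamma_\nu(z)\bigr)
\quad\text{on }V\cup B(p,1/8),
\]
and put $F'_\nu=F_\nu$ on the rest of $U$. These maps have the required
convergence on compact subsets of $U\cup B(p,1/8)$.

\emph{Step 2: $\bar B_4$ is admissible.} Let $\tau=10^{-4}$, and suppose that
$\bar B_R$ is admissible, where $1/8\le R\le4$. Choose points
$p_1,\dots,p_N$ of norm $R-\tau$ such that the half-spaces
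$\Pi_j=\{\re\langle z,p_j\rangle\le|p_j|^2\}$ satisfy
$\bar B_{R+\tau}\cap\bigcap_j\Pi_j\subset\bar B_R$. Put
$K_j=\bar B_{R+\tau}\cap\bigcap_{k>j}\Pi_k$. Then $K_0$ is admissible and
$p_j\in K_{j-1}$. For $z\in K_j\setminus K_{j-1}$ we have
\[
|z-p_j|^2\le|z|^2-|p_j|^2\le4R\tau<1/64 .
\]
By Step 1, $K_N=\bar B_{R+\tau}$ is admissible. Finitely many repetitions
reach $\bar B_4$.

\emph{Step 3: holomorphic correction.} For large $\nu$, the function $|z|^2$
is strictly $J_\nu$-plurisubharmonic near $\bar B_4$. Thus $(B_4,J_\nu)$ is
Stein, and its K\"ahler metric with potential $|z|^2$ converges smoothly to
$\delta$. H\"ormander's $L^2$ estimate with weight $|z|^2$
\cite[Chapter~VIII]{De} gives solutions of
$\bar\partial_{J_\nu}v^k_\nu=\bar\partial_{J_\nu}z^k$ with $v^k_\nu\to0$ in
$L^2(B_4)$. By elliptic estimates, $v^k_\nu\to0$ in $C^1_{\rm loc}$.

The maps $Z_\nu=z-v_\nu$ are $J_\nu$-holomorphic and tend to the identity in
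$C^1_{\rm loc}$. So $F_\nu\circ Z_\nu^{-1}:B_3\to M_\nu$ is defined and
holomorphic for large $\nu$, and it pulls $h_\nu$ back to metrics converging
uniformly to $\delta$. Lifting a short path shows that $x_\nu$ is the image
of a point $z_\nu\to0$. Translating by $z_\nu$ gives the chart.
\end{proof}

\section{The a priori estimates}

In this section $(M,h)$ is a complete LCK manifold satisfying
\eqref{eq:pinch} with $c=\pm1$.

\subsection{A lower bound for the radius}

\begin{proposition}\label{prop:radius}
There are $r_0,\varepsilon_0>0$, depending only on $n$, such that if
$\varepsilon\le\varepsilon_0$, then every point of $M$ has a chart of radius
$r_0$.
\end{proposition}

\begin{proof}
Otherwise there are such manifolds $(M_\nu,h_\nu)$ with
$\varepsilon_\nu\to0$ and $\inf r_{h_\nu}\to0$. We may choose $x_\nu$ with
$r_\nu:=r_{h_\nu}(x_\nu)\to0$ and
\[
r_{h_\nu}\ge r_\nu/2\quad\text{on }B(x_\nu,\nu r_\nu).
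\]
Indeed, start at a point of small radius. Whenever the inequality fails, move
to a point violating it. If this never stopped, we would obtain a Cauchy
sequence along which $r_{h_\nu}\to0$, which is impossible since $M_\nu$ is
complete.

Replace $h_\nu$ by $r_\nu^{-2}h_\nu$. Now \eqref{eq:pinch} holds with
$c_\nu=\pm r_\nu^2\to0$. Every point of $B(x_\nu,\nu)$ has a chart of radius
$1/3$, and for large $\nu$ there is no chart of radius $2$ at $x_\nu$. Put
\[
m(R)=\limsup_{\nu\to\infty}\ \sup_{B(x_\nu,R)}|\theta_\nu|_{h_\nu}.
\]
This is finite by Lemma~\ref{lem:elliptic}. We claim that it vanishes for
all $R$.

Suppose that $m(R)>0$. Along a subsequence, choose $y_\nu\in B(x_\nu,R)$ with
$|\theta_\nu|(y_\nu)\to m(R)$, and take charts of radius $1/3$ there.
Proposition~\ref{prop:limit} gives a limit metric on $B_{1/3}$ which
satisfies \eqref{eq:close} and \eqref{eq:riccati}, and has
$|\theta|(0)=m(R)$. Follow the unit vector field $-\theta^\sharp/|\theta|$
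from $0$. By \eqref{eq:riccati}, $1/|\theta|$ decreases at unit rate along
this curve, so the curve does not approach a zero of $\theta$. It therefore
exists up to time $1/4$, and it stays in $B_{3/10}$. Evaluating at its
endpoint gives
\[
0<\frac1{m(R+1)}\le\frac1{m(R)}-\frac14 .
\]
Iterating this inequality leads to a contradiction, which proves the claim.

Now take any sequence $y_\nu\in B(x_\nu,10)$, with charts $\Phi_\nu$ of
radius $1/3$. By the claim, every limit given by
Proposition~\ref{prop:limit} is K\"ahler with zero holomorphic sectional
curvature, hence flat. Its exponential map at $0$ is a holomorphic isometric
immersion $e:(B_{1/4},\delta)\to B_{3/10}$. Along the subsequence,
$(\Phi_\nu\circ e)^*h_\nu\to\delta$ uniformly. This applies to every choice
of points $y_\nu$ along every subsequence, so the hypothesis of
Lemma~\ref{lem:enlarge} holds for some $\eta_\nu\to0$. That lemma gives a
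chart of radius $2$ at $x_\nu$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:close}
For each $\tau>0$ there is $\varepsilon(n,\tau)>0$ such that the following
holds when $\varepsilon\le\varepsilon(n,\tau)$. For every chart $\Phi$ of
radius $r_0$, there is a K\"ahler metric $k$ on $B_{r_0}$, of constant
holomorphic sectional curvature $c$, with
$\|\Phi^*h-k\|_{C^1(\bar B_{r_0/2})}\le\tau$.
\end{corollary}

\begin{proof}
A sequence of counterexamples with $\varepsilon_\nu\to0$ would contradict
Proposition~\ref{prop:limit} and the case $c\ne0$ of Lemma~\ref{lem:exact}.
\end{proof}

\subsection{The linear estimate for the Lee form}

\begin{proposition}\label{prop:Lee}
If $\varepsilon$ is sufficiently small in terms of $n$, then
$|\theta|_h\le C\varepsilon$.
\end{proposition}

\begin{proof}
Otherwise there are $(M_\nu,h_\nu)$, with the same $c$ and with
$\varepsilon_\nu\to0$, such that
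$t_\nu:=\sup|\theta_\nu|>\nu\varepsilon_\nu$. By
Propositions~\ref{prop:radius} and~\ref{prop:limit} and
Lemma~\ref{lem:exact}, $t_\nu\to0$. Take a chart of radius $r_0$ at a point
where $|\theta_\nu|\ge t_\nu/2$, and write the metric in it as $u_\nu g_\nu$,
with $u_\nu=e^{f_\nu}$ and $f_\nu(0)=0$. We may assume that $g_\nu$ converges
in $C^1_{\rm loc}$ to a K\"ahler metric $g$ with $R^g=\frac c2G_g$.

On $B=B_{r_0/2}$, define the real functions
\[
\varphi_\nu=\frac{f_\nu}{t_\nu},\qquad
v_\nu=\frac{u_\nu-1}{t_\nu},\qquad
b_\nu=\Delta_{g_\nu}\varphi_\nu+2(n+1)c\,v_\nu .
\]
The first two are bounded in $C^1$, and their difference tends to zero in
$C^1$. Contracting \eqref{eq:first} with $g_\nu^{i\bar j}$ gives
\[
\partial_mb_\nu=t_\nu^{-1}g_\nu^{i\bar j}\Lambda_1(\nabla E_\nu)_{mi\bar j}.
\]
Here $E_\nu/t_\nu\to0$ uniformly, and $g_\nu$ is bounded in $C^1(B)$. Since
$b_\nu$ is real, it follows that $Db_\nu\to0$ in $W^{-1,q}(B)$. Ne\v cas'
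inequality \cite{Ne} states that
$\|b-\beta\|_{L^q(B)}\le C\|Db\|_{W^{-1,q}(B)}$, where $\beta$ is the mean of
$b$. So $b_\nu-\beta_\nu\to0$ in $L^q(B)$ for some constants $\beta_\nu$.
These constants are bounded: integrate $b_\nu$ against a fixed cutoff, and
move one derivative onto the cutoff.

Thus $\Delta_{g_\nu}\varphi_\nu$ is bounded in $L^q(B)$, and $\varphi_\nu$ is
bounded in $W^{2,q}_{\rm loc}(B)$. A subsequence converges in
$C^1_{\rm loc}$ to a real function $\varphi$ with
\begin{equation}\label{eq:linear}
|d\varphi|_g(0)\ge\tfrac12,\qquad
\Delta\varphi+2(n+1)c\,\varphi=\text{constant}.
\end{equation}
In particular, $\varphi$ is smooth. Dividing \eqref{eq:weak} by $t_\nu$ and
passing to the limit gives $\varphi_{ip}=0$. The trace of \eqref{eq:commute}
then shows that $\Delta\varphi+\frac{n+1}2c\,\varphi$ is constant. As
$c\ne0$, this contradicts \eqref{eq:linear}.
\end{proof}

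\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $h$ by $|c|h$, we may assume that $c=\pm1$. Part (i) is
Proposition~\ref{prop:Lee}. We decrease $\varepsilon_n$ finitely many times
below.

\emph{Compactness when $c=1$.} We use Tsukamoto's argument \cite{Ts}. The
Riemannian conformal change formulas and \eqref{eq:conformal} show that a
complex line $\Pi$ has Levi-Civita sectional curvature
$2H^C_h(\Pi)-\frac14\bigl|\theta|_{\Pi^\perp}\bigr|_h^2$. They also give
$|\nabla^hJ|\le C|\theta|_h$, where $\nabla^h$ is the Levi-Civita connection
of $h$. Let $\gamma$ be a minimizing unit speed geodesic of length $l$, and
put $\phi(s)=\sin(\pi s/l)$. By (i), for small $\varepsilon$ the index form
of $\phi J\gamma'$ is at most $\int_0^l(\phi'^2-\phi^2)\,ds$. Hence $l\le\pi$,
and $M$ is compact.

\emph{Positivity.} From now on $M$ is compact, and $c$ has either sign. Put
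$r=r_0/2$. Choose finitely many charts $\Phi_\alpha$ of radius $r_0$ such
that the sets $\Phi_\alpha(B_{r/2})$ cover $M$. Let $k_\alpha$ be given by
Corollary~\ref{cor:close}, and define
\[
w_\alpha=c\log\frac{\det\Phi_\alpha^*h}{\det k_\alpha}-\frac{|z|^2}{16}.
\]
Since $c\rho_{k_\alpha}=\frac{n+1}2\omega_{k_\alpha}$, we can fix
$\tau=\tau(n)$ so small that, on $\bar B_r$,
\begin{equation}\label{eq:positive}
c\,\Phi_\alpha^*\rho_h+\ddb w_\alpha
=\tfrac{n+1}2\omega_{k_\alpha}-\tfrac1{16}\omega_\delta
\ge\bigl(\tfrac{n+1}2-\tfrac18\bigr)\Phi_\alpha^*\omega_h ,
\end{equation}
and the logarithm in $w_\alpha$ has absolute value less than $r^2/100$. Then
$w_\alpha>-0.03\,r^2$ on $B_{r/2}$, and $w_\alpha<-0.05\,r^2$ on
$\partial B_r$. Set
\[
w(y)=\max\{w_\alpha(z):|z|\le r,\ \Phi_\alpha(z)=y\}.
\]
Each fibre in $\bar B_r$ is finite, and points near $\partial B_r$ never
attain the maximum. So $w$ is locally the maximum of finitely many smooth
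functions satisfying \eqref{eq:positive}. It is therefore continuous, and it
satisfies the same inequality as a current. Richberg's regularization
(\cite{Ri}; see \cite[Chapter~I, \S5.E]{De}) gives a smooth $\widetilde w$
with
\begin{equation}\label{eq:ample}
c\rho_h+\ddb\widetilde w\ge\bigl(\tfrac n2+\tfrac14\bigr)\omega_h .
\end{equation}
By Kodaira's theorem, $K_M$ is ample if $c=-1$, and $K_M^{-1}$ is ample if
$c=1$. By Vaisman's theorem, $h$ is globally conformally K\"ahler. This
proves (iii).

\emph{Identification of $M$ when $c=1$.} Let $\gamma:\CP^1\to M$ be a
nonconstant holomorphic map. Write
$\gamma^*\omega_h=\sqrt{-1}\,\mu\,dz\wedge d\bar z$. Curvature decreases on
holomorphic subbundles, so $-\ddb\log\mu\le(1+\varepsilon)\gamma^*\omega_h$
away from the zeros of $d\gamma$. The left side integrates to $2\pi(2+b)$,
where $b\ge0$ is the number of these zeros. Hence
$\int\gamma^*\omega_h\ge4\pi/(1+\varepsilon)$. For $\varepsilon<1/(2n)$,
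inequality \eqref{eq:ample} gives
\[
\deg\gamma^*K_M^{-1}=\frac1{2\pi}\int\gamma^*\rho_h
\ge\frac{n+\frac12}{1+\varepsilon}>n .
\]
The degree is an integer, so it is at least $n+1$. By \cite{CMSB}, $M$ is
biholomorphic to $\CP^n$. Finally, write $\theta=df$ with $f$ vanishing at
some point. Since the diameter is at most $\pi$, part (i) gives
$|f|\le C\varepsilon$.
\end{proof}

\section{Examples}

\subsection{Projective space}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(a)]
Let $g$ be the metric with K\"ahler form $\ddb\log|Z|^2$. Its holomorphic
sectional curvature is $2$. Put
\[
s=\frac{|Z_0|^2}{|Z|^2},\qquad |Z|_t^2=|Z_0|^2+t|Z|^2,\qquad
h_t=(s+t)^{-2}g .
\]
Here $f=2\log|Z|^2-2\log|Z|_t^2$. For $X\in\C^{n+1}$ we have
$(\log|Z|_t^2)_{X\bar X}=|Z\wedge X|_t^2/|Z|_t^4$, so \eqref{eq:conformal}
gives
\[
H^C_{h_t}(X)=2\,\frac{|Z\wedge X|_t^2}{|Z\wedge X|^2}.
\]
The eigenvalues of $|\cdot|_t^2$ on $\Lambda^2\C^{n+1}$ are $t^2$ and
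$t^2+t$, which proves the curvature bounds. Finally $\theta=-2\,ds/(s+t)$, so
$|\theta|_{h_t}=2|ds|_g$.
\end{proof}

\subsection{Hopf manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(b)]
Let $\lambda=e^{2\pi n}$ and $M=(\C^n\setminus\{0\})/(z\sim\lambda z)$. The
torus $T=\C^*/\langle\lambda\rangle$ acts freely on $M$. Put $r=|z|$ and
$V=\sum z_i\partial_i$. In this proof subscripts denote ordinary derivatives,
contracted with the indicated vectors.

Let $\psi$ be a real function with $\psi(\lambda z)=\lambda^2\psi(z)$, and
let $v,w$ be real functions on $M$. For small real $t$, put
\[
\omega_g=\ddb(r^2+t\psi),\qquad f=-\log r^2+tv+t^2w .
\]
Then $h=e^fg$ descends to an LCK metric on $M$. By \eqref{eq:conformal},
$H^C_h(X)$ has the sign of
\[
Q_t(X)=R^g_{X\bar XX\bar X}-f_{X\bar X}\,|X|_g^2 .
\]
We have $Q_0(X)>0$ unless $X\in\C z$. By compactness, it suffices to consider
$X=z+Y$ with $Y\perp z$ small and $1\le r\le\lambda$. By \eqref{eq:R},
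\begin{equation}\label{eq:expand}
Q_t(z+Y)=|Y|^2+tq_1+2t\re\ell(Y)+t^2q_2+O\bigl((|t|+|Y|)^3\bigr),
\end{equation}
where, with $p$ running over a unitary basis of $\C^n$,
\begin{gather*}
q_1=-\psi_{zz\bar z\bar z}-r^2V\bar Vv,\qquad
\ell(Y)=-2\psi_{Yz\bar z\bar z}-r^2v_{Y\bar z},\\
q_2=\sum_p|\psi_{zz\bar p}|^2-(V\bar Vv)(V\bar V\psi)-r^2V\bar Vw .
\end{gather*}
We shall arrange that $q_1=0$ and $q_2>|\ell|^2$, where $|\ell|$ is the norm
of $\ell$ on $z^\perp$. The quadratic part of \eqref{eq:expand} is then
positive definite in $(t,Y)$, so $H^C_h>0$ for small $t\neq0$.

For $1\le j\le n$, let $b_j=\frac12(1+\sqrt{-1}\,j/n)$ and
$\phi_j=z_jr^{2b_j}$. Note that $b_j-1=-\bar b_j$ and $|b_j|^2\le1/2$. Let
$\chi$ range over the $2n$ functions $\phi_j,\bar\phi_j$. Each satisfies
$V\chi=\alpha\chi$ and $\bar V\chi=\beta\chi$, where $(\alpha,\beta)$ is
$(b_j+1,b_j)$ or $(\bar b_j,\bar b_j+1)$, respectively. In both cases
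\[
|\alpha-1|^2=|b_j|^2=-(\alpha-1)(\beta-1).
\]
The functions $\chi/r^2$ descend to $M$, and they transform under $T$ by
$2n$ distinct characters. Set
\[
\psi=\sum_\chi\chi,\qquad v=-r^{-2}\sum_\chi\alpha\beta\,\chi .
\]
Since $\chi_{zz\bar z\bar z}=\alpha(\alpha-1)\beta(\beta-1)\chi$, we have
$q_1=0$. For $Y\perp z$ we have $(\phi_j)_Y=Y_jr^{2b_j}$ and
$(\bar\phi_j)_Y=0$. Therefore
\begin{align*}
\ell(Y)&=-\sum_\chi\beta(\beta-1)(\alpha-2)\chi_Y
=\sum_j|b_j|^2(b_j-1)Y_jr^{2b_j},\\
\psi_{zz\bar Y}&=\sum_\chi\alpha(\alpha-1)\chi_{\bar Y}
=-\sum_j|b_j|^2\,\overline{Y_jr^{2b_j}} .
\end{align*}

Now average $r^{-2}(q_2-|\ell|^2)$ over an orbit of $T$, using a basis formed
by $z/r$ and a fixed unitary basis of $z^\perp$. Cross terms between distinct
characters have average zero, and so does $V\bar Vw$. The vector $p=z/r$
contributes $r^{-4}\sum_\chi|\alpha\beta(\alpha-1)\chi|^2$. This is also the
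average of $r^{-2}(V\bar Vv)(V\bar V\psi)$, so these two terms cancel. What
remains is
\[
\sum_{j=1}^n|b_j|^4\bigl(1-|b_j|^2\bigr)\Bigl(1-\frac{|z_j|^2}{r^2}\Bigr),
\]
which is positive because $n\ge2$.

On each orbit, $V\bar V$ is a fixed flat Laplacian of $T$. Convolution with
its Green function therefore gives a smooth real $w$ on $M$ for which
$r^{-2}(q_2-|\ell|^2)$ equals its orbit average. With this choice,
$q_2>|\ell|^2$ everywhere.
\end{proof}

\end{document}
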